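\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}

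\begin{document}

\title[Analyticity of the Asymptotic Word Length]{Analyticity of the Asymptotic Word Length of Random Walks on Acylindrically Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random walks on finitely generated acylindrically hyperbolic groups. For every word metric, we prove that the rate of escape and the variance in the central limit theorem are real-analytic functions of the step distribution, which may range over all admissible probability measures with a given exponential moment. This was known for hyperbolic groups. The present result also applies to groups with infinitely many ends, relatively hyperbolic groups, mapping class groups and $\mathrm{Out}(F_n)$. For HNN extensions over finite subgroups it settles the case of the graph metric, left open by Gilch. We also extend his theorems on normal form lengths to all such step distributions.
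\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated group, and write $|g|$ for the word length of $g\in G$ w.r.t.\ some finite generating set. Let $\mu$ be a probability measure on $G$ which is \textit{admissible}, that is, whose support generates $G$ as a semigroup, and let $(X_n)_{n\in\N_0}$ be the random walk with step distribution $\mu$. If $\mu$ has a finite first moment, the subadditive ergodic theorem of \citet{kingman} provides an almost sure constant limit
$$
\lambda(\mu)=\lim_{n\to\infty}|X_n|/n,
$$
the \textit{rate of escape} or \textit{drift}. We ask whether $\lambda(\mu)$ depends analytically on $\mu$. This fails on $\Z$, and also on the braid group with three strands, see \citet{mairesse}. Our main result is that it holds for every word metric on every finitely generated \textit{acylindrically hyperbolic} group, when $\mu$ varies among the admissible measures with a given exponential moment. The same is true for the asymptotic variance. We compare this with earlier work in three directions.

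The first concerns groups with infinitely many ends. \citet{gilch19} studied HNN extensions $G$ of a group $G_0$ over finite subgroups, with stable letter $t$, and finitely supported random walks whose steps lie in $G_0\cup\{t,t^{-1}\}$. He measured an element by adding up weights, of polynomial growth, over the letters of its normal form. For these lengths he proved existence of the drift, a central limit theorem, and analyticity of drift and variance. The graph metric was left open there, apart from a special case in which the finite subgroup is normal. The obstacle is that shortest paths from the identity to $X_n$, unlike normal forms, need not stabilise. Our result covers the graph metric of every finite generating set, for amalgams as well as HNN extensions. We also return to the normal form lengths and remove the restrictions on the support of $\mu$.

The second direction concerns hyperbolic groups. Here \citet{erschler} proved that the drift is continuous, \citet{ledrappier13} that it is Lipschitz, and \citet{mathieu} that it is differentiable. Analyticity was obtained for nearest neighbour walks on free products by \citet{gilch07}, for free groups by \citet{gilch08} and \citet{ledrappier12}, and for surface groups by \citet{hmm}. \citet{gouezel} then proved analyticity of drift and variance for all word metrics on non-elementary hyperbolic groups, for the same class of measures as ours. His proof rests on a spectral gap for the Markov operator on a part of the Busemann boundary.

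The third direction goes beyond hyperbolic groups. On acylindrically hyperbolic groups, \citet{ms} proved a central limit theorem for the word length and differentiability of the drift. \citet{choi} proved differentiability under a first moment assumption for actions with contracting isometries. He also obtained higher regularity (stated for second derivatives, with a discussion of analyticity) for spaces whose Busemann functions are sufficiently rigid. These include CAT($-1$) spaces, CAT(0) cube complexes, Green metrics on relatively hyperbolic groups and standard Cayley graphs of free products. As he explains, general word metrics lack this rigidity. To our knowledge, nothing beyond first order regularity was known for general word metrics on acylindrically hyperbolic groups.

Our proof uses no spectral theory. The walk need not converge in the Busemann compactification, but we show that almost every trajectory determines a \emph{finite set} of limit functions. Averaging over this set writes $|X_n|$ as an ergodic sum of a single function $f$ of the increments, up to an error bounded in $L^2$. The main point is that the first $n$ increments determine $f$ exactly, outside an event of exponentially small probability. This follows from a counting argument: the limit functions belong to a list of candidates that can be computed locally, and at most times there are no more candidates than limit functions.

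The article is organised as follows. Section \ref{sec:notation} fixes the setting and states the results. In Section \ref{sec:regular} we show that geodesics pass close to the walk at most times, and in Section \ref{sec:boundary} we count the limit functions. Section \ref{sec:drift} derives formulas for the drift, and Section \ref{sec:clt} does the same for the variance in the central limit theorem. Analyticity is deduced in Section \ref{sec:analyticity}. One standard estimate is proved in Appendix \ref{sec:appendix}.

\section{Acylindrically Hyperbolic Groups and Random Walks}
\label{sec:notation}

Throughout, $S$ is a finite set which generates $G$ as a semigroup, and $e$ is the identity. We write $|g|$ for the word length w.r.t.\ $S\cup S^{-1}$, $d(x,y):=|x^{-1}y|$, and $\ball(x,r)$ for the closed $d$-ball. A \textit{path} is a finite sequence in $G$ whose consecutive terms are at distance at most $1$. Its length is its number of steps.

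\subsection{Groups and Actions}\label{sub:groups}

An isometric action of $G$ on a Gromov hyperbolic space $\mathcal X$ is \textit{non-elementary} if there are two loxodromic elements without a common fixed point at infinity. It is \textit{acylindrical} if for every $r>0$ there are $D_0,N_0$ such that, for any two points at distance at least $D_0$, at most $N_0$ elements of $G$ move both points by at most $r$. The group is \textit{acylindrically hyperbolic} if it has an action with both properties. Examples are the non-elementary relatively hyperbolic groups, and in particular all groups with infinitely many ends, all but finitely many mapping class groups of punctured closed surfaces, and $\mathrm{Out}(F_n)$ for $n\ge2$; see \citet{osin}.

We use the following theorem of \citet[Theorems 1.2 and 3.1]{bala}: \emph{every acylindrically hyperbolic group has a (possibly infinite) generating set whose Cayley graph $\mathcal X$ is quasi-isometric to a tree, and such that the action on $\mathcal X$ is acylindrical and non-elementary.}

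We also need notation for HNN extensions; see \citet{lyndon} and \citet{serre}. Let $G_0$ be a group generated as a semigroup by a finite set $S_0$, and let $\varphi:A\to B$ be an isomorphism between finite proper subgroups of $G_0$. Put
$$
G_0\ast_\varphi:=\langle G_0,t\mid at=t\varphi(a),\ a\in A\rangle,\qquad S:=S_0\cup\{t,t^{-1}\}.
$$
(In the excluded case $A=B=G_0$ the group is virtually cyclic.) Fix sets $\mathcal T_A,\mathcal T_B$ of representatives of the left cosets of $A$ and $B$ in $G_0$, both containing $e$. Every element has a unique \textit{normal form}
\begin{equation}\label{eq:nf}
g=g_1t_1\cdots g_nt_ng_{n+1},
\end{equation}
where $g_{n+1}\in G_0$, each pair $(g_i,t_i)$ lies in $\mathcal T_A\times\{t\}$ or in $\mathcal T_B\times\{t^{-1}\}$, and neither $t\,e\,t^{-1}$ nor $t^{-1}e\,t$ occurs. The Bass--Serre tree has the cosets $gG_0$ as vertices, and its geodesic from $o:=G_0$ to $go$ runs through the vertices $g_1t_1\cdots g_it_io$. The action on this tree is vertex-transitive and fixes no end, and all degrees are at least $4$. Hence it is non-elementary. The group $G_0\ast_\varphi$ has infinitely many ends and is acylindrically hyperbolic.

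\subsection{Random Walks}

Let $(\zeta_k)_{k\in\Z}$ be the coordinates of $\Omega:=G^{\Z}$ and let $\theta$ be the shift, $\zeta_k\circ\theta=\zeta_{k+1}$. Define $(X_k)_{k\in\Z}$ by $X_0=e$ and $X_k=X_{k-1}\zeta_k$. For a probability measure $\mu$ on $G$ we put $\PP_\mu:=\mu^{\otimes\Z}$.

Fix any $\alpha>0$. Let $E_\alpha$ be the Banach space of all $z:G\to\mathbb C$ with
$$
\|z\|_\alpha:=\sum_{g\in G}|z(g)|\,e^{\alpha|g|}<\infty,
$$
and let $\cP_\alpha$ be the set of admissible probability measures in $E_\alpha$. A function on $\cP_\alpha$ is \textit{real-analytic} if, near each point of $\cP_\alpha$, it is the restriction of a holomorphic function on an open ball of $E_\alpha$. On the admissible measures with a given finite support, such a function is real-analytic in the usual sense.

\subsection{Length Functions}

We consider functions $\ell:G\to\R$ of two kinds.

\smallskip
\noindent\textbf{(W)} \textit{Word lengths.} The group $G$ is acylindrically hyperbolic, $w:S\to\{1,2,\dots\}$ is arbitrary, and
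$$
\ell(g):=\min\{w(s_1)+\dots+w(s_n)\mid n\geq 0,\ s_i\in S,\ g=s_1\cdots s_n\}.
$$
Taking $S=S^{-1}$ and $w\equiv1$ gives an arbitrary word metric. Put $\ell(x,y):=\ell(x^{-1}y)$. This function satisfies the triangle inequality, and $d\le\ell\le\Theta d$ for some $\Theta\geq1$. An \textit{$\ell$-geodesic} from $x$ to $y$ is a path $(x,xs_1,\dots,xs_1\cdots s_n=y)$ attaining the minimum. Its part between any two of its vertices $x',y'$ has length at most $\Theta d(x',y')$.

\smallskip
\noindent\textbf{(N)} \textit{Normal form lengths.} The group is $G=G_0\ast_\varphi$ as above, and $\ell_0:G_0\cup\{t,t^{-1}\}\to\R$ has subexponential growth. This means that $\sup_{g\in G_0}|\ell_0(g)|e^{-\varepsilon|g|_0}<\infty$ for all $\varepsilon>0$, where $|\cdot|_0$ is the word length of $G_0$. For $g$ as in \eqref{eq:nf},
$$
\ell(g):=\sum_{i=1}^n\bigl(\ell_0(g_i)+\ell_0(t_i)\bigr)+\ell_0(g_{n+1}).
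$$
Since $A$ and $B$ are finite, right multiplication by a generator increases $n+\sum_i|g_i|_0$ by a bounded amount. Hence, for every $\varepsilon>0$ there is $C_\varepsilon$ with
\begin{equation}\label{eq:subexp}
|\ell(g)|\le C_\varepsilon e^{\varepsilon|g|}\quad\text{for all }g\in G.
\end{equation}

\subsection{Main Results}

The first theorem provides the two quantities that we study.

\begin{theorem}\label{thm:clt}
Let $\ell$ be of type \textup{(W)} or \textup{(N)}, and let $\mu\in\cP_\alpha$. Then there are constants $\lambda_\ell(\mu)$ and $\sigma^2_\ell(\mu)$ such that, under $\PP_\mu$,
$$
\frac{\ell(X_n)}{n}\to\lambda_\ell(\mu)\ \text{ almost surely},\qquad
\frac{\ell(X_n)-n\lambda_\ell(\mu)}{\sqrt n}\xrightarrow{\ \mathcal D\ }N\bigl(0,\sigma_\ell^2(\mu)\bigr).
$$
We have $\sigma^2_\ell(\mu)>0$ whenever $\lambda_\ell(\mu)\neq0$, which is always the case for type \textup{(W)}.
\end{theorem}

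For word metrics this central limit theorem is due to \citet{ms}. We prove it again because we need the formulas \eqref{eq:driftW} and \eqref{eq:varW}. For type (N), Theorem \ref{thm:clt} extends the results of \citet{gilch19} to arbitrary supports. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\ell$ be a word length \textup{(W)} on a finitely generated acylindrically hyperbolic group, or a normal form length \textup{(N)} on an HNN extension. Then, for every $\alpha>0$, the functions
$$
\mu\mapsto\lambda_\ell(\mu)\qquad\text{and}\qquad\mu\mapsto\sigma_\ell^2(\mu)
$$
are real-analytic on $\cP_\alpha$.
\end{theorem}

The proof is completed in Section \ref{sec:analyticity}. Its key steps are Propositions \ref{prop:count} and \ref{prop:finitary} for type (W), and Proposition \ref{prop:renewal} for type (N). We single out the special case which contains the question left open by \citet{gilch19}.

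\begin{corollary}
Let $G$ be a finitely generated group with infinitely many ends, for instance $G_0\ast_\varphi$, with the graph metric of any finite generating set. Then the rate of escape and the asymptotic variance are real-analytic on the set of admissible probability measures with any given finite support.
\end{corollary}

\begin{remark}
Acylindricity cannot be dropped. The group $F_2\times\Z$ acts non-elementarily on a tree. Give mass $1/8$ to each of the four standard generators of $F_2$, and masses $p/2$ and $(1-p)/2$ to the two generators of $\Z$. The drift in the standard word metric is then $\frac14+|p-\frac12|$.
\end{remark}

\section{Regular Times}
\label{sec:regular}

From now on we fix $\mu_0\in\cP_\alpha$. Let $\cU$ be the set of probability measures in an open ball of $E_\alpha$ around $\mu_0$, of radius at most $1$. A finite subset of $\mathrm{supp}(\mu_0)$ generates $G$ as a semigroup, so we may assume $\cU\subseteq\cP_\alpha$. We will shrink $\cU$ finitely many times, always keeping the constants chosen before. A \textit{$\cU$-law} is a product measure on $\Omega$ whose factors, not necessarily equal, belong to $\cU$. The letters $C,c$ denote positive constants which may change from line to line, and which depend neither on $n$ nor on the $\cU$-law.

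Let $\mathcal X$ be the graph given by Balasubramanya's theorem for type (W), and the Bass--Serre tree for type (N). With a base vertex $o$, put
$$
\rho(x,y):=d_{\mathcal X}(xo,yo),\qquad (x|y):=\tfrac12\bigl(\rho(e,x)+\rho(e,y)-\rho(x,y)\bigr).
$$
For type (N) we have $\rho\le d$. For type (W) we rescale $d_{\mathcal X}$ so that $\rho\leq d$ holds as well.

\begin{lemma}\label{lem:progress}
\textup{(i)} $\varepsilon(r):=\sup_{g\in G}\PP_{\mu_0}[\exists n\ge0:(g|X_n)\ge r]$ tends to $0$ as $r\to\infty$.

\textup{(ii)} If $\cU$ is small enough, there are $\kappa,K>0$ such that, under every $\cU$-law and for all $n\geq 1$, the event
\begin{equation}\label{eq:bad}
\rho(e,X_n)<\kappa n\quad\text{or}\quad\sum_{k=1}^n|\zeta_k|>Kn\quad\text{or}\quad\max_{1\le k\le n}|\zeta_k|>\frac{\kappa n}{8}
\end{equation}
has probability at most $Ce^{-cn}$.
\end{lemma}

Estimates of this kind are well known, see \citet{mt}, \citet{ms} and \citet{sunderland}. The uniform version stated here is proved in Appendix \ref{sec:appendix}.

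Until the end of Section \ref{sub:driftW}, $\ell$ is of type (W). An integer interval $[i,i+n]$, of length $n\ge1$, is \textit{bad} for $\omega\in\Omega$ if $\theta^i\omega$ satisfies \eqref{eq:bad}. This depends only on $\zeta_{i+1},\dots,\zeta_{i+n}$. A time $k\in\Z$ is \textit{regular} if it lies in no bad interval of length at least $N$, where $N$ is fixed by the next lemma.

\begin{lemma}\label{lem:density}
For $N$ large enough the following holds under every $\cU$-law. Each time is regular with probability at least $9/10$. The probability that more than $n/10$ out of $n$ given consecutive times are not regular is at most $e^{-cn}$.
\end{lemma}

\begin{proof}
An interval of length $l$ is bad with probability at most $C_1e^{-c_1l}$. Choose $N$ with
$$
\eta:=\sum_{l\ge N}(l+1)C_1e^{-c_1l/2}\le\min\{1/10,\ c_1/160\}.
$$
The first claim is then a union bound.

Suppose that more than $n/10$ of the given times are not regular. Cover them by a minimal family of bad intervals of length at least $N$, ordered by their left endpoints. By minimality, the intervals of odd index are pairwise disjoint, and so are those of even index. One of these two families covers at least $n/20$ integers, and so has total length at least $n/40$. Disjoint intervals are bad independently, and $n+l\le n(l+1)$ intervals of length $l$ meet the given times. Summing over all possible families bounds the probability by
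$$
e^{-c_1n/80}\prod_{l\ge N}\bigl(1+C_1e^{-c_1l/2}\bigr)^{n(l+1)}\le e^{-c_1n/80+\eta n}\le e^{-c_1n/160}.
$$
This is the second claim.
\end{proof}

The next two lemmas are deterministic. They are a variant of the superlinear divergence argument of \citet{sisto} and \citet{ms}.

\begin{lemma}\label{lem:acyl}
For every $r>0$ there is $D_0$ such that for every $L>0$ there is $R_0$ with the following property. If $x,y,x',y'\in G$ satisfy
$$
\rho(x,x'),\,\rho(y,y')\le r,\qquad\rho(x',y')\ge D_0,\qquad d(x,y),\,d(x',y')\le L,
$$
then $d(x,x')\le R_0$.
\end{lemma}

\begin{proof}
Let $D_0$ be given by acylindricity for $2r$. By left invariance assume $x=e$. There are finitely many possibilities for $y$ and $g:=x'^{-1}y'$; fix them. If $x'$ and $x''$ are two solutions for these data, then $x''x'^{-1}$ moves both $x'o$ and $x'go$ by at most $2r$. These two points are at distance at least $D_0$, so there are finitely many solutions. Thus $x'$ lies in a finite set depending only on $r$ and $L$.
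\end{proof}

\begin{lemma}\label{lem:morse}
For all $\beta,N_1>0$ there is $R>0$ with the following property. Let $p$ be a path, indexed by an integer interval containing $0$, such that
$$
\rho\bigl(p(a),p(b)\bigr)\ge\beta(b-a)\quad\text{whenever }a\le0\le b\text{ and }b-a\ge N_1.
$$
Then every $\ell$-geodesic $\gamma$ between the endpoints of $p$ meets $\ball(p(0),R)$.
\end{lemma}

\begin{proof}
There are a simplicial tree $T$, a map $\pi$ from $G$ to its vertices, and $\Lambda\ge1$ with
$$
\Lambda^{-1}\rho(x,y)-\Lambda\le d_T(\pi x,\pi y)\le\Lambda\rho(x,y)+\Lambda .
$$
In particular $d_T(\pi x,\pi y)\le2\Lambda d(x,y)$. Apply Lemma \ref{lem:acyl} with $r:=5\Lambda^2$ to get $D_0$. Fix an integer $D\ge\Lambda D_0+5\Lambda$, put $L:=6\Theta\Lambda D/\beta$, and let $R_0$ be the corresponding constant.

Choose $a\le0\le b$ such that $p(a)$ and $p(b)$ are within $d$-distance $R_0$ of $\gamma$, and such that $n:=b-a$ is minimal. Then
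\begin{equation}\label{eq:far}
d(p(i),\gamma)>R_0\quad\text{for }a<i<b.
\end{equation}
Since $d(p(0),\gamma)\le n+R_0$, it suffices to bound $n$ independently of $p$ and $\gamma$. Assume $n\ge\max\{N_1,2R_0\}$. Some subpath $\gamma'$ of $\gamma$, possibly reversed, leads from $\ball(p(a),R_0)$ to $\ball(p(b),R_0)$. Its length is at most $\Theta(n+2R_0)\le2\Theta n$.

The geodesic $J$ of $T$ from $\pi p(a)$ to $\pi p(b)$ has length at least $\beta n/\Lambda-\Lambda$. If $n$ exceeds a constant independent of $p$ and $\gamma$, we can therefore mark vertices $v_0,\dots,v_k$ along $J$, in this order and with spacing $D$, such that $k\ge\beta n/(2\Lambda D)$ and all $v_j$ are farther than $2\Lambda(R_0+1)$ from both ends of $J$.

Map $p|_{[a,b]}$ and $\gamma'$ to $T$ by $\pi$, and take nearest point projections to $J$. Both projected paths start before $v_0$ and end after $v_k$. Let $\tau_j$ and $\tau_j'$ be the first times at which they reach or pass $v_j$. As $T$ is a tree, $v_j$ lies on the geodesic from $\pi p(\tau_j-1)$ to $\pi p(\tau_j)$, and likewise for $\gamma'$. So $\pi p(\tau_j)$ and $\pi\gamma'(\tau_j')$ are within $2\Lambda$ of $v_j$. In particular $a<\tau_j<b$.

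The two paths have total length at most $3\Theta n$. Hence, for some $j<k$,
$$
(\tau_{j+1}-\tau_j)+(\tau'_{j+1}-\tau'_j)\le3\Theta n/k\le L.
$$
By the choice of $r$ and $D$, Lemma \ref{lem:acyl} applies to $x=p(\tau_j)$, $y=p(\tau_{j+1})$, $x'=\gamma'(\tau'_j)$ and $y'=\gamma'(\tau'_{j+1})$. It gives $d(p(\tau_j),\gamma)\le R_0$, contradicting \eqref{eq:far}.
\end{proof}

For $k\in\Z$ define the enlarged past and future
$$
\cK_k^-:=\bigcup_{i\le k}\ball\bigl(X_i,\kappa(k-i)/8\bigr),\qquad
\cK_k^+:=\bigcup_{j\ge k}\ball\bigl(X_j,\kappa(j-k)/8\bigr).
$$

\begin{proposition}\label{prop:gate}
There is a constant $R>0$ such that, if $k$ is regular, every $\ell$-geodesic from a point of $\cK_k^-$ to a point of $\cK_k^+$ meets $V_k:=\ball(X_k,R)$.
\end{proposition}

\begin{proof}
We may assume $k=0$. Let $i\le0\le j$, $d(x,X_i)\le\kappa|i|/8$ and $d(y,X_j)\le\kappa j/8$. Join the successive points $x,X_i,X_{i+1},\dots,X_j,y$ by $d$-geodesics. This gives a path $p$, which we index so that $p(0)$ is the term $X_0$.

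Let $a\le0\le b$. Let $j'\in[0,j]$ be the index of the first term $X_{j'}$ at or after position $b$, with $j':=j$ if there is none. Define $i'\in[i,0]$ symmetrically from $a$, and put $l:=j'-i'$.

If $l<N$, then $[i',j']$ lies in an interval of length $N$, which contains $0$ and so is not bad. Hence $b-a\le KN+\kappa N/8$. If $l\ge N$, then $[i',j']$ is not bad. In this case $b-a\le Kl+\kappa l/8$, and both $d(p(a),X_{i'})$ and $d(p(b),X_{j'})$ are at most $\kappa l/8$. Thus $\rho(p(a),p(b))\ge\kappa l/2$. So Lemma \ref{lem:morse} applies with $N_1=(K+\kappa)N$ and $\beta=\kappa/(2K+2\kappa)$.
\end{proof}

\section{Limit Functions of the Random Walk}
\label{sec:boundary}

In this section we attach to each trajectory a finite set of functions, which takes the place of a limit point in the Busemann boundary. All functions on $G$ or on subsets of $G$ are considered modulo additive constants.

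Let $\cH$ be the set of all $h:G\to\Z$ with
$$
h(x)\le\ell(x,y)+h(y)\quad\text{for all }x,y\in G.
$$
These functions are $\Theta$-Lipschitz for $d$. Hence $\cH$ is compact for pointwise convergence, with the normalisation $h(e)=0$. Its elements have a finite number $Q$ of different restrictions to a ball of radius $R$, and $Q$ does not depend on the centre. For a finite non-empty set $V$ and $\phi:V\to\Z$, define $\widehat\phi\in\cH$ by
$$
\widehat\phi(x):=\min_{y\in V}\bigl(\ell(x,y)+\phi(y)\bigr).
$$
If $\phi$ is the restriction of an element of $\cH$, then $\widehat\phi|_V=\phi$. Put
$$
\cH_j:=\bigl\{\widehat{h|_{V_j}}\bigm| h\in\cH\bigr\},\qquad
\cR_{k,j}:=\bigl\{h|_{V_k}\bigm| h\in\cH_j\bigr\}\quad(k<j).
$$
The set $\cR_{k,j}$ is determined by $X_k$ and $X_j$, and its cardinality is determined by $X_k^{-1}X_j$.

Let $F=F(\omega)$ be the set of all limits of sequences $h_n\in\cH_{j_n}$ with $j_n\to+\infty$. We call its elements \textit{limit functions}. By compactness $F\ne\emptyset$, and for finite $V$ the restrictions to $V$ of limit functions are exactly those which occur in $\cH_j$ for infinitely many $j\geq 0$. This shows that $F$ depends measurably on $\omega$. Since only finitely many restrictions to $V_0$ exist, it also shows that
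\begin{equation}\label{eq:upper}
|\cR_{0,j}|\le|F|\quad\text{for all sufficiently large }j.
\end{equation}
The definition is equivariant:
\begin{equation}\label{eq:equiv}
F(\theta^k\omega)=\{h(X_k\,\cdot\,)\mid h\in F(\omega)\}.
\end{equation}

In hyperbolic groups, the values of a horofunction on a ball determine it on a much larger region; see \citet{cp} and \citet[Lemma 3.4]{gouezel}. Here the same holds at regular times. Put $M_0:=\lceil8R/\kappa\rceil$.

\begin{lemma}\label{lem:determine}
Let $k$ be regular and $h\in F$. Then $h=\widehat{h|_{V_k}}$ on $\cK_k^-$. In particular, $h|_{V_i}\in\cR_{i,k}$ for all $i\le k-M_0$.
\end{lemma}

\begin{proof}
The inequality $h\le\widehat{h|_{V_k}}$ holds for all $h\in\cH$. Let $x\in\cK_k^-$, and suppose first that $h\in\cH_j$ with $j\ge k+M_0$. Then $h(x)=\ell(x,y)+h(y)$ for some $y\in V_j\subseteq\cK_k^+$. By Proposition \ref{prop:gate}, an $\ell$-geodesic from $x$ to $y$ contains a point $y'\in V_k$. Therefore
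$$
h(x)=\ell(x,y')+\ell(y',y)+h(y)\ge\ell(x,y')+h(y')\ge\widehat{h|_{V_k}}(x).
$$
The resulting equality involves finitely many values of $h$, so it passes to limit functions. The last claim follows from $V_i\subseteq\cK_k^-$.
\end{proof}

Call $\omega$ \textit{separating} if there is $r$ such that, for infinitely many $i<0$, restriction to $\ball(X_i,r)$ is injective on $F$. Every $\cK_k^-$ then contains one of these balls. So Lemma \ref{lem:determine} shows that restriction to $V_k$ is injective on $F$ for every regular $k$. Together with the last claim of that lemma we obtain:
\begin{equation}\label{eq:inject}
\begin{gathered}
\text{if $\omega$ is separating, $k$ and $j$ are regular, and $j-k\ge M_0$,}\\
\text{then $h\mapsto h|_{V_k}$ is an injection of $F$ into $\cR_{k,j}$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:count}
For every $\mu\in\cU$ there is an integer $m(\mu)\le Q$ such that $\PP_\mu$-almost every $\omega$ is separating and satisfies $|F|=m(\mu)$. Moreover, $m(\mu)\ge m(\mu_0)$.
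\end{proposition}

\begin{proof}
By Lemma \ref{lem:density} and ergodicity, there are almost surely arbitrarily large regular times. Any $Q+1$ distinct limit functions would have distinct restrictions to some finite set. This set lies in $\ball(e,\kappa k/8)\subseteq\cK_k^-$ for a large regular $k$. By Lemma \ref{lem:determine} they would have distinct restrictions to $V_k$, which is impossible. So $|F|\le Q$. By \eqref{eq:equiv} and ergodicity, $|F|$ is almost surely a constant $m(\mu)$.

As $F$ is finite, there is $r$ such that restriction to $\ball(e,r)$ is injective on $F$ with positive probability. By \eqref{eq:equiv} and the ergodic theorem for $\theta^{-1}$, almost every $\omega$ is separating.

For the last claim we insert a piece of the $\mu$-walk into the $\mu_0$-walk. By \eqref{eq:upper} there is $M\ge M_0$ with $\PP_\mu[|\cR_{0,M}|\le m(\mu)]>1/2$. Let $\PP'$ be the $\cU$-law under which $\zeta_1,\dots,\zeta_M$ have law $\mu$ and all other increments have law $\mu_0$. By Lemma \ref{lem:density},
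\begin{equation}\label{eq:hybrid}
\PP'\bigl[0\text{ and }M\text{ are regular, }|\cR_{0,M}|\le m(\mu)\bigr]>\tfrac12-\tfrac2{10}>0.
\end{equation}
Let $g\in G$ with $\PP'[X_M=g]>0$. Since $\mu_0$ is admissible, $\PP_{\mu_0}[X_n=g]>0$ for some $n\geq1$. The law of $\bigl((X_i)_{i\le0},(X_{M+j})_{j\ge0}\bigr)$ under $\PP'[\,\cdot\mid X_M=g]$ equals the law of $\bigl((X_i)_{i\le0},(X_{n+j})_{j\ge0}\bigr)$ under $\PP_{\mu_0}[\,\cdot\mid X_n=g]$. Such a pair of sequences determines $F$, and also whether $\omega$ is separating. Hence $\PP'$-almost every $\omega$ is separating and has $|F|=m(\mu_0)$. On the event in \eqref{eq:hybrid}, statement \eqref{eq:inject} now gives $m(\mu_0)\le|\cR_{0,M}|\le m(\mu)$.
\end{proof}

\section{Formulas for the Rate of Escape}
\label{sec:drift}

\subsection{Word Lengths}\label{sub:driftW}

It is classical to express the drift through increments of horofunctions, see \citet{kl}. We use the average over all limit functions,
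$$
f:=\frac1{|F|}\sum_{h\in F}\bigl(h(X_0)-h(X_1)\bigr),
$$
which is defined $\PP_\mu$-almost surely for every $\mu\in\cU$. We have $|f|\le\Theta|\zeta_1|$, and \eqref{eq:equiv} gives
$$
S_nf:=\sum_{k=0}^{n-1}f\circ\theta^k=\frac1{|F|}\sum_{h\in F}\bigl(h(X_0)-h(X_n)\bigr).
$$
Below, $\|\cdot\|_{2}$ is the norm of $L^2(\PP_\mu)$.

\begin{proposition}\label{prop:sum}
For $\mu\in\cU$ we have $\sup_n\|\ell(X_n)-S_nf\|_2<\infty$. Moreover, $\ell(X_n)/n$ converges almost surely to $\lambda_\ell(\mu)=\E_\mu[f]\geq\kappa$.
\end{proposition}

\begin{proof}
Let $k\ge n\geq 0$ be regular and $h\in F$. By Lemma \ref{lem:determine}, $h(e)=\ell(e,y)+h(y)$ for some $y\in V_k$. Hence
$$
\ell(X_n)\ge h(e)-h(X_n)\ge\ell(e,y)-\ell(X_n,y)\ge\ell(X_n)-2\Theta d(X_n,y).
$$
If $\tau$ denotes the first non-negative regular time, this yields
$$
0\le\ell(X_n)-S_nf\le2\Theta\,(R+|X_\tau|)\circ\theta^n .
$$
By Lemma \ref{lem:density}, $\tau$ has an exponential tail, so
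$$
\E_\mu[|X_\tau|^2]\le\sum_{k\geq 0}\E_\mu[|X_k|^4]^{1/2}\,\PP_\mu[\tau=k]^{1/2}<\infty.
$$
This proves the first claim. By Kingman's theorem, $\ell(X_n)/n$ converges almost surely and in $L^1$ to a constant, which must then be $\E_\mu[f]$. The lower bound follows from $\ell\ge\rho$ and Lemma \ref{lem:progress}.
\end{proof}

We come to the main estimate.

\begin{proposition}\label{prop:finitary}
If $\cU$ is small enough, there are functions $f_n$ of $(\zeta_1,\dots,\zeta_n)$, not depending on $\mu$, such that $f_0=0$, $|f_n|\le\Theta|\zeta_1|$ and
$$
\PP_\mu[f_n\ne f]\le Ce^{-cn}\quad\text{for all }\mu\in\cU\text{ and }n\geq 0.
$$
\end{proposition}

\begin{proof}
Put $m_0:=m(\mu_0)$. By \eqref{eq:upper} there is $M\ge M_0$ such that
\begin{equation}\label{eq:rank}
\PP_\mu\bigl[|\cR_{0,M}|>m_0\bigr]<1/10
\end{equation}
for $\mu=\mu_0$. This event depends on $M$ increments only, so \eqref{eq:rank} holds for all $\mu\in\cU$ after shrinking $\cU$. For $k\ge1$ define
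$$
\psi_k:=\frac1{|\cR_{k,k+M}|}\sum_{\phi\in\cR_{k,k+M}}\bigl(\widehat\phi(X_0)-\widehat\phi(X_1)\bigr).
$$
This is a function of $\zeta_1,\dots,\zeta_{k+M}$ with $|\psi_k|\le\Theta|\zeta_1|$.

Call $k\geq 1$ \textit{good} if $k$ and $k+M$ are regular and $|\cR_{k,k+M}|\le m_0$. By Proposition \ref{prop:count}, $\PP_\mu$-almost every $\omega$ is separating and has $|F|\ge m_0$. For good $k$, the injection $F\to\cR_{k,k+M}$ of \eqref{eq:inject} is therefore a bijection. As $X_0,X_1\in\cK_k^-$, Lemma \ref{lem:determine} shows that $\psi_k=f$ for every good $k$.

Outside an event of probability at most $Ce^{-cn}$, the following three bounds hold for the indices $k\in\{1,\dots,n\}$:
\begin{itemize}
\item at most $n/10$ of them are not regular;
\item for at most $n/10$ of them, $k+M$ is not regular;
\item for at most $n/5$ of them, $|\cR_{k,k+M}|>m_0$.
\end{itemize}
The first two come from Lemma \ref{lem:density}. The third follows from \eqref{eq:rank} and Hoeffding's inequality, since the events concerned are independent within each residue class modulo $M$. When all three hold, more than half of the indices are good, and the median of $\psi_1,\dots,\psi_n$ equals $f$. So we let $f_{n+M}$ be this median (the lower one if $n$ is even), and put $f_0=\dots=f_M=0$.
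\end{proof}

Put $u_n:=f_n-f_{n-1}$, a function of $\zeta_1,\dots,\zeta_n$. The fourth moment of $|\zeta_1|$ is bounded on $\cU$. Hence H\"older's inequality gives
\begin{equation}\label{eq:un}
\|f-f_n\|_2+\|u_n\|_2\le Ce^{-cn}\quad\text{for all }\mu\in\cU,
\end{equation}
and Proposition \ref{prop:sum} yields
\begin{equation}\label{eq:driftW}
\lambda_\ell(\mu)=\sum_{n\ge1}\E_\mu[u_n].
\end{equation}

\subsection{Normal Form Lengths}\label{sub:driftN}

Now let $\ell$ be of type (N). Like \citet{hmm} and \citet{gilch19}, we cut the trajectory into independent pieces. Our walk may jump over edges of the tree, so we find the cutting times by repeated trials, as in \citet{sz}.

Let $\Sigma$ be the set of elements whose normal form \eqref{eq:nf} has $n\ge1$, $t_n=t$ and $g_{n+1}=e$. Let $\cC$ be the set of elements whose normal form does not begin with $e\,t^{-1}$. For $x\in\Sigma$ and $y\in\cC$, the normal form of $xy$ arises from that of $x$ by replacing the final $e$ with the normal form of $y$. Hence
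\begin{equation}\label{eq:additive}
\ell(xy)=\ell(x)+\ell(y)-\ell(e)\quad\text{for }x\in\Sigma,\ y\in\cC.
\end{equation}
By Lemma \ref{lem:progress}(i), fix an integer $r\ge1$ with $\varepsilon(r)\le1/4$. Put
$$
g_*:=t^r\in\cC,\qquad\cD:=g_*^{-1}\cC,\qquad\bd:=\inf\{n\ge1\mid X_n\notin\cD\}.
$$
Given $x\in G$, define stopping times by $\bd_0:=0$ and, as long as $\bd_{j-1}<\infty$,
$$
\bs_j:=\inf\{n>\bd_{j-1}\mid xX_n\in\Sigma g_*\},\qquad\bd_j:=\bs_j+\bd\circ\theta^{\bs_j}.
$$
We call the $\bs_j$ the \textit{trial times} for $x$. Let $T(x):=\bs_j$ for the first $j$ with $\bd_j=\infty$.

\begin{lemma}\label{lem:trials}
If $\cU$ is small enough, then $\PP_\mu[\bd=\infty]\ge1/2$ and $\E_\mu[e^{cT(x)}]\le C$ for all $\mu\in\cU$ and $x\in G$.
\end{lemma}

\begin{proof}
An element $g$ lies outside $\cC$ exactly if the edge from $o$ to $t^{-1}o$ separates $go$ from $o$. Thus, for $g\in\cD$ and $g'\notin\cD$, the tree geodesic from $go$ to $g'o$ passes through $g_*^{-1}o$. On the event $[\bd=n]$ we apply this with $g'=X_n$, and with $g=e$ and $g=X_{n-1}$. We get
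$$
(g_*^{-1}|X_n)=r\qquad\text{and}\qquad\rho(e,X_n)\le r+|\zeta_n|.
$$
The first relation gives $\PP_{\mu_0}[\bd<\infty]\le1/4$. The second gives $\PP_\mu[\bd=n]\le Ce^{-cn}$ on $\cU$, by Lemma \ref{lem:progress}(ii). So $\PP_\mu[\bd<\infty]$ is continuous in $\mu$, and it is at most $1/2$ after shrinking $\cU$. For all small $\eta>0$ we then have $\E_\mu[e^{\eta\bd};\bd<\infty]\le2/3$ on $\cU$.

Next, fix $x_*\in\mathcal T_A\setminus\{e\}$. Write the last letter of any $g\in G$ as $x'a$ with $x'\in\mathcal T_A$ and $a\in A$. Then $ga^{-1}t\in\Sigma$ if $x'\ne e$, and $ga^{-1}x_*t\in\Sigma$ if $x'=e$. So $\Sigma g_*$ is reached from any point by right multiplication with an element of a fixed finite set. Write each element of this set as a non-empty product of elements of $\mathrm{supp}(\mu_0)$. For small $\cU$ it follows that the walk enters $\Sigma g_*$ within a bounded positive number of steps with probability bounded below, uniformly in the starting point and in $\mu\in\cU$. Hence $\E_\mu[e^{\eta\bs_1}]\le4/3$ for small $\eta$, uniformly in $x$ and $\mu$.

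By the strong Markov property, $T(x)$ is almost surely finite and
$\E_\mu[e^{\eta T(x)}]\le\sum_{j\ge1}(4/3)^j(2/3)^{j-1}<\infty$.
\end{proof}

Put $T_0:=T(e)$ and $T_k:=T_{k-1}+T(g_*)\circ\theta^{T_{k-1}}$. Let $\bW_0:=(\zeta_1,\dots,\zeta_{T_0})$ and $\bW_k:=(\zeta_{T_{k-1}+1},\dots,\zeta_{T_k})$ for $k\geq 1$. For $\bw=(w_1,\dots,w_n)\in G^n$ write
$$
\mu(\bw):=\prod_{i=1}^n\mu(w_i),\qquad\overline{\bw}:=w_1\cdots w_n,\qquad L(\bw):=\ell(g_*\overline{\bw})-\ell(g_*).
$$
Let $\cW_x$ be the set of all $\bw\in G^n$, $n\ge1$, such that $n$ is a trial time for $x$ when $(\zeta_1,\dots,\zeta_n)=\bw$. Let $\cW$ consist of those $\bw\in\cW_{g_*}$ whose partial products $w_1\cdots w_i$ all lie in $\cD$. These sets do not depend on $\mu$.

\begin{proposition}\label{prop:renewal}
Let $\mu\in\cU$. The blocks $\bW_k$, $k\ge1$, are i.i.d.\ with values in $\cW$, and $\PP_\mu[\bW_1=\bw]=\mu(\bw)$ for $\bw\in\cW$. We have $\PP_\mu[T_1-T_0\geq n]\le Ce^{-cn}$ and
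$$
L_k:=\ell(X_{T_k})-\ell(X_{T_{k-1}})=L(\bW_k).
$$
The variables $Z_k:=\max_{T_{k-1}\le n\le T_k}|\ell(X_n)-\ell(X_{T_{k-1}})|$ are i.i.d., and each of their moments is bounded uniformly on $\cU$.
\end{proposition}

\begin{proof}
Let $\bw\in\cW$. Then $x_\bw:=g_*\overline{\bw}g_*^{-1}\in\Sigma$, so all elements of $x_\bw\cC$ have the same first two letters. One of these elements, $x_\bw g_*=g_*\overline{\bw}$, lies in $\cC$. Hence $x_\bw\cC\subseteq\cC$, that is,
\begin{equation}\label{eq:nested}
\overline{\bw}\,\cD\subseteq\cD .
\end{equation}
Now $T(x)=n$ holds exactly if $n$ is a trial time for $x$ and $\bd\circ\theta^n=\infty$. So $\bW_0\in\cW_e$ and $\bW_k\in\cW$ for $k\ge1$.

Take $\bw_0\in\cW_e$ and $\bw_1,\dots,\bw_k\in\cW$, with $n$ entries in total. Suppose that $(\zeta_1,\dots,\zeta_n)$ is their concatenation and that $\bd\circ\theta^n=\infty$. By \eqref{eq:nested} and backward induction, $\bd\circ\theta^i=\infty$ also at the end $i$ of each earlier block. Thus $\bW_j=\bw_j$ for all $j\le k$. The converse is clear, and therefore
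$$
\PP_\mu[\bW_0=\bw_0,\dots,\bW_k=\bw_k]=\PP_\mu[\bd=\infty]\,\mu(\bw_0)\cdots\mu(\bw_k).
$$
This proves the first claim. The same argument shows that $\bW_1$ has the law of $(\zeta_1,\dots,\zeta_{T(g_*)})$ conditioned on $\bd=\infty$. So Lemma \ref{lem:trials} gives the tail bound for $T_1-T_0$. For $Y:=\sum_{T_0<i\le T_1}|\zeta_i|$ it gives, together with Lemma \ref{lem:progress}(ii),
\begin{equation}\label{eq:Y}
\PP_\mu[Y>Kn]\le2\,\PP_\mu[T(g_*)>n]+2\,\PP_\mu\Bigl[\sum_{i=1}^n|\zeta_i|>Kn\Bigr]\le Ce^{-cn}.
\end{equation}

Since $x_\bw\in\Sigma\cap\cC$ and $\Sigma\cdot(\Sigma\cap\cC)\subseteq\Sigma$, induction gives $X_{T_k}g_*^{-1}\in\Sigma$ for all $k\geq 0$. For $n\ge T_k$ we have $g_*X_{T_k}^{-1}X_n\in\cC$, so \eqref{eq:additive} yields
$$
\ell(X_n)-\ell(X_{T_k})=\ell(g_*X_{T_k}^{-1}X_n)-\ell(g_*).
$$
Hence $L_k=L(\bW_k)$, and $Z_k$ is a function of $\bW_k$. By \eqref{eq:subexp}, $Z_1\le C'_\varepsilon e^{\varepsilon Y}$ for every $\varepsilon>0$. The moment bounds now follow from \eqref{eq:Y}.
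\end{proof}

Let $\nu(n):=\max\{k\mid T_k\le n\}$ for $n\geq T_0$. Then $n/\nu(n)\to\E_\mu[T_1-T_0]$ almost surely. The sequences $(Z_k)$ and $(T_k-T_{k-1})$ are i.i.d.\ and square integrable, so their terms are almost surely $o(\sqrt k)$. Therefore, almost surely,
\begin{equation}\label{eq:overshoot}
\ell(X_n)=\sum_{k=1}^{\nu(n)}L_k+o(\sqrt n),\qquad n=\sum_{k=1}^{\nu(n)}(T_k-T_{k-1})+o(\sqrt n).
\end{equation}
By the law of large numbers, $\ell(X_n)/n$ converges almost surely to
\begin{equation}\label{eq:driftN}
\lambda_\ell(\mu)=\frac{\E_\mu[L_1]}{\E_\mu[T_1-T_0]}.
\end{equation}

\section{Central Limit Theorem}
\label{sec:clt}

We prove Theorem \ref{thm:clt} for all $\mu\in\cU$ and record formulas for the variance. Since $\mu_0$ was arbitrary, this proves it on all of $\cP_\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Existence of the drift, and its positivity for type (W), were shown in Section \ref{sec:drift}.

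\textit{Type} (W). By Proposition \ref{prop:sum} we may replace $\ell(X_n)$ with $S_nf$. The variables $u_i$ and $u_j\circ\theta^k$ are independent for $k\ge i$. In particular $\mathrm{Var}(S_nu_i)\le2in\|u_i\|_2^2$, so
$$
\sup_n\ \Bigl(\frac1n\mathrm{Var}\bigl(S_nf-S_nf_J\bigr)\Bigr)^{1/2}\le\sum_{i>J}\sqrt{2i}\,\|u_i\|_2 .
$$
By \eqref{eq:un} this tends to $0$ as $J\to\infty$. For fixed $J$, the stationary sequence $(f_J\circ\theta^k)_k$ is $J$-dependent and has all moments. By \citet{hr} it satisfies the central limit theorem, with variance $\sum_{k\geq0}\epsilon_k\mathrm{Cov}(f_J,f_J\circ\theta^k)$, where $\epsilon_0:=1$ and $\epsilon_k:=2$ for $k\ge1$. Letting $J\to\infty$ gives the central limit theorem for $S_nf$, with the absolutely convergent expression
\begin{equation}\label{eq:varW}
\sigma_\ell^2(\mu)=\sum_{i,j\ge1}\ \sum_{k=0}^{i-1}\epsilon_k\,\mathrm{Cov}_\mu(u_i,u_j\circ\theta^k).
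\end{equation}

\textit{Type} (N). By \eqref{eq:overshoot}, $\ell(X_n)-n\lambda_\ell(\mu)$ differs by $o(\sqrt n)$ from the sum of the first $\nu(n)$ of the centred i.i.d.\ variables $L_k-\lambda_\ell(\mu)(T_k-T_{k-1})$. The central limit theorem for a random number of summands \citep[Theorem 14.4]{billingsley} applies, because $\nu(n)/n$ converges to a positive constant. It gives the claim with
\begin{equation}\label{eq:varN}
\sigma_\ell^2(\mu)=\frac{\E_\mu\bigl[(L_1-\lambda_\ell(\mu)(T_1-T_0))^2\bigr]}{\E_\mu[T_1-T_0]}.
\end{equation}

\textit{Positivity.} Suppose that $\sigma_\ell^2(\mu)=0$ and $\lambda:=\lambda_\ell(\mu)\ne0$. As $\mu$ is admissible and $G$ is infinite, there are $k\ge1$, $q\in(0,1)$ and a probability measure $\mu'$ with $\mu^{*k}=(1-q)\delta_e+q\mu'$. Then $\mu^{*kn}=\sum_jb_n(j)\mu'^{*j}$, where $b_n$ is the binomial distribution with parameters $n$ and $q$.

Put $n':=n+\lfloor\sqrt n\rfloor$. By the local de Moivre--Laplace theorem, $\sum_j\min\{b_n(j),b_{n'}(j)\}$ stays bounded away from $0$. So $\mu^{*kn}(V)-\mu^{*kn'}(V)$ stays bounded away from $1$, uniformly in $V\subseteq G$. But for
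$$
V=\bigl\{g\in G\bigm||\ell(g)-kn\lambda|\le|\lambda|\sqrt n/2\bigr\}
$$
the assumption $\sigma_\ell^2(\mu)=0$ gives $\mu^{*kn}(V)\to1$ and $\mu^{*kn'}(V)\to0$, a contradiction.
\end{proof}

\section{Analyticity of the Drift and the Variance}
\label{sec:analyticity}

The following lemma is a Banach space form of the power series argument used by \citet{hmm} and \citet{gilch19}.

\begin{lemma}\label{lem:series}
Let $v_n:G^n\to\R$, $n\ge1$, satisfy $\E_\mu[|v_n(\zeta_1,\dots,\zeta_n)|]\le Ce^{-cn}$ for all $\mu\in\cU$. Then $\mu\mapsto\sum_n\E_\mu[v_n]$ agrees near $\mu_0$ with a holomorphic function on an open ball of $E_\alpha$ around $\mu_0$.
\end{lemma}

\begin{proof}
Consider the series
$$
\Phi(z):=\sum_{n\ge1}\ \sum_{g_1,\dots,g_n\in G}v_n(g_1,\dots,g_n)\,z(g_1)\cdots z(g_n).
$$
Let $\|z-\mu_0\|_\alpha<\eta<1$ and $s:=\sum_g|z(g)|$. Then $|s-1|<\eta$, and the probability measure $\mu_z:=|z|/s$ satisfies $\|\mu_z-\mu_0\|_\alpha\le\eta(1+\|\mu_0\|_\alpha)/(1-\eta)$. For small $\eta$ we thus have $\mu_z\in\cU$ and $(1+\eta)e^{-c}<1$. The absolute values of all terms of $\Phi(z)$ then add up to
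$$
\sum_{n\ge1}s^n\,\E_{\mu_z}[|v_n|]\le C\sum_{n\ge1}(1+\eta)^ne^{-cn}<\infty.
$$
On this ball, $\Phi$ is therefore a pointwise limit of a uniformly bounded sequence of polynomials, each in finitely many coordinates. By Vitali's theorem it is holomorphic on the intersection of the ball with any complex line. A bounded function with this property is holomorphic, see \citet[\S8]{mujica}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to find holomorphic extensions near the arbitrary point $\mu_0\in\cP_\alpha$.

\textit{Type} (W). For the drift, apply Lemma \ref{lem:series} to \eqref{eq:driftW}, using \eqref{eq:un}. For the variance, note that $\E_\mu[u_i]\,\E_\mu[u_j]=\E_\mu[u_i\cdot(u_j\circ\theta^i)]$. So \eqref{eq:varW} reads $\sigma_\ell^2(\mu)=\sum_n\E_\mu[v_n]$ with
$$
v_n:=\sum_{\substack{i,j\geq 1\\ i+j=n}}\ \sum_{k=0}^{i-1}\epsilon_k\,u_i\cdot\bigl(u_j\circ\theta^k-u_j\circ\theta^i\bigr).
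$$
This is a function of $\zeta_1,\dots,\zeta_n$ which does not depend on $\mu$. By \eqref{eq:un} and the Cauchy--Schwarz inequality, $\E_\mu[|v_n|]\le Cn^2e^{-cn}$ on $\cU$. Hence Lemma \ref{lem:series} applies again.

\textit{Type} (N). Let $i,j\ge0$ be integers with $i+j\le2$. Put $v_n(\bw):=\mathbf 1_\cW(\bw)L(\bw)^in^j$ for $\bw\in G^n$. Proposition \ref{prop:renewal} and the Cauchy--Schwarz inequality give
$$
\E_\mu[|v_n|]=n^j\,\E_\mu\bigl[|L_1|^i;\,T_1-T_0=n\bigr]\le Ce^{-cn}
$$
on $\cU$. By Lemma \ref{lem:series}, $\E_\mu[L_1^i(T_1-T_0)^j]=\sum_n\E_\mu[v_n]$ extends holomorphically near $\mu_0$. The expressions \eqref{eq:driftN} and \eqref{eq:varN} are rational functions of these moments, whose denominators are powers of $\E_\mu[T_1-T_0]\ge1$. So they extend holomorphically as well.
\end{proof}

\appendix
\section{Remaining Proof}
\label{sec:appendix}

We use the following result of \citet[Theorems 1.1 and 1.2]{mt}. Let a countable group act non-elementarily on a separable geodesic hyperbolic space, and let $\mu_0$ be admissible. Then $X_no$ converges almost surely to a point of the Gromov boundary, the law of this point has no atoms, and $\liminf_n\rho(e,X_n)/n$ is almost surely a positive constant. Our graphs $\mathcal X$ are countable, so this applies.

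\begin{proof}[Proof of Lemma \ref{lem:progress}]
(i) Let $(X_n')$ be an independent copy of the $\mu_0$-walk. The two walks almost surely converge to different boundary points, so $Z:=\sup_{n,n'\ge0}(X_n|X'_{n'})$ is almost surely finite. For some $\delta\geq 0$ we have $(x|y)\ge\min\{(g|x),(g|y)\}-\delta$ for all $g,x,y\in G$. Hence $\varepsilon(r)^2\le\PP[Z\ge r-\delta]$, which tends to $0$.

(ii) Since $(g|X_n)\le\rho(e,X_n)\le|X_n|$, we have
$$
\E_{\mu_0}[(g|X_n)]\le r+n\,\E_{\mu_0}[|\zeta_1|^2]^{1/2}\varepsilon(r)^{1/2}
$$
for all $g$ and all $r>0$. By (i), $\sup_g\E_{\mu_0}[(g|X_n)]=o(n)$. Put
$$
\Delta_g(x):=\rho(g,x)-\rho(g,e)=\rho(e,x)-2(g|x).
$$
By Fatou's lemma $\E_{\mu_0}[\rho(e,X_n)]$ grows at least linearly. So there is $n_0$ with $\E_{\mu_0}[\Delta_g(X_{n_0})]\ge2$ for all $g\in G$.

We have $|\Delta_g(x)|\le|x|$, and convolution is continuous on $E_\alpha$. For small $\cU$ it follows that $\E[\Delta_g(X_{n_0})]\ge1$ for all $g$ and all $\cU$-laws. Moreover, $\E[e^{\alpha|X_{n_0}|}]\le b^{n_0}$, where $b:=\|\mu_0\|_\alpha+1$. Using $e^{-y}\le1-y+y^2e^{|y|}$, we find $\eta>0$ with
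$$
\E\bigl[e^{-\eta\Delta_g(X_{n_0})}\bigr]\le e^{-\eta/2}
$$
for all $g$ and all $\cU$-laws. Now $\rho(e,X_{i+n_0})-\rho(e,X_i)=\Delta_{X_i^{-1}}(X_i^{-1}X_{i+n_0})$. Integrating out the last $n_0$ increments repeatedly gives
$$
\E\bigl[e^{-\eta\rho(e,X_n)}\bigr]\le e^{-\eta\lfloor n/n_0\rfloor/2}.
$$
By Markov's inequality, the first event in \eqref{eq:bad} has exponentially small probability for $\kappa:=1/(4n_0)$. The second has probability at most $b^ne^{-\alpha Kn}$, which is exponentially small for large $K$. The third has probability at most $nb\,e^{-\alpha\kappa n/8}$.
\end{proof}

\end{document}
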